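# Invariant Cylinders under Logarithmically Decaying Time Aperiodic Perturbations of Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an analytic Hamiltonian which tends, as $t\to\infty$, to a time independent or time quasiperiodic Hamiltonian with an invariant Lagrangian torus. Known theorems give an invariant cylinder asymptotic to this torus when the aperiodic term decays at least like $t^{-2}$. We ask only that one of its time derivatives, of any order, be $O(t^{-2-\eta})$. For every frequency that is not exponentially close to resonance, we determine exactly which decay rates of the term itself then guarantee a cylinder. For a Diophantine frequency with exponent $\tau$, the rate $o((\log t)^{-\tau-1})$ suffices, with no twist condition. With $n\ge2$ degrees of freedom and a time independent limit, the critical rate is $(\log t)^{-n}$. Any higher power of the logarithm preserves almost every torus, while a single perturbation of critical size destroys all the tori in a bounded region.

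## 1 Introduction

Particles in a two dimensional incompressible flow obey Hamilton's equations, with the streamfunction as Hamiltonian. A closed material curve which remains a graph in action-angle variables sweeps out a cylinder in the extended phase space, and this cylinder is a barrier to transport. KAM theory supplies such barriers when the flow is periodic or quasiperiodic in time. We ask how quickly an aperiodic flow must settle down for them to survive.

In $n$ degrees of freedom, the question concerns Hamiltonians

$$H=H^0(p)+\kappa G(p,q,\theta t)+\kappa g(p,q,\theta t,t),\qquad (p,q)\in\mathbb R^n\times\mathbb T^n,\quad \theta\in\mathbb R^m,\tag{1.1}$$

where $g\to0$ as $t\to\infty$. The limit is time independent if $m=0$ and time quasiperiodic otherwise.

Martinez and Wiggins [1] stated a KAM-type theorem for (1.1), assuming exponential decay of $g$, Diophantine frequencies and a nondegenerate $H^0$. Their statement covers the whole time axis, which is not possible in general (Appendix B). Like later authors, we work on a half-line. There Fortunati and Wiggins [2] and Canadell and de la Llave [3] proved theorems for exponential decay.

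Scarcella [4] relaxed the decay to $\partial_qg=O(t^{-2-\eta})$ and $\partial_pg=O(t^{-1-\eta})$, with no arithmetic or twist condition. In [5] he reached $\eta=0$ for small perturbations, with a weaker conclusion. Related results concern biasymptotic orbits [6] and lower dimensional tori [7]. Slower power laws have been studied near equilibria of planar systems [8], where there are no small divisors.

For unrestricted time dependence, the exponent $2$ cannot be lowered, because $g$ may oscillate in resonance with the torus. This obstruction does not apply to a transient which simply fades, such as $t^{-\alpha}f(p,q)$ or $(\log t)^{-\beta}f(p,q)$. We treat a class which contains these transients together with all $O(t^{-2-\eta})$ perturbations.

Let $\Psi(K)$ be the distance from the frequency to the resonances of order at most $K$, and suppose $\Psi(K)=e^{-o(K)}$. We prove that a decay rate $w(t)$ guarantees a cylinder if and only if

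$$w(t)=o\big(\Psi(A\log t)\big)\quad\text{for every }A>0 .$$

The reason is as follows. A harmonic of order $K$ has amplitude about $e^{-\sigma K}$, and it is harmless while this is well below $t^{-2}$. So at time $t$ only resonances of order $O(\log t)$ matter. The transient shifts the frequency by about $w(t)$, and this shift must not reach one of them.

To prove existence, we solve the Hamilton–Jacobi equation approximately, keeping the harmonics of order $O(\log t)$. Finitely many corrections reduce the error below $t^{-2}$, and the remainder is removed as in [4]. To prove the converse, we steer the frequency onto a resonance and switch on a weak pendulum.

Several ingredients are classical:

- Logarithmic Fourier cutoffs and iterated adiabatic corrections come from averaging theory [9].
- The splitting into a smooth part and a short range part, and the modified phase, follow Hörmander's and Dollard's devices in long range scattering (see [10]).
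- Resonant pendula and action comparisons belong to converse KAM theory [11, 12].

The new results are the existence theorem for rates slower than $t^{-2}$ and its exact threshold.

## 2 Preliminaries

Let $n\ge1$, $m\ge0$ and $d=n+m$. We write

$$x=(q,\varphi)\in\mathbb T^n\times\mathbb T^m,\qquad j=(k,l)\in\mathbb Z^n\times\mathbb Z^m,\qquad \omega=(\lambda,\theta)\in\mathbb R^n\times\mathbb R^m .$$

For integer vectors $|\cdot|$ is the $\ell^1$ norm, and for other vectors it is the Euclidean norm. The average over $q$ alone is denoted $\langle\cdot\rangle$.

Let $\mathcal A_s$ and $\mathcal A_{\rho,s}$ be the Banach algebras of real functions with norms

$$\Big\|\sum_j f_je^{ij\cdot x}\Big\|_s=\sum_j|f_j|e^{s|j|},\qquad \Big\|\sum_{\alpha\in\mathbb N^n}f_\alpha(x)p^\alpha\Big\|_{\rho,s}=\sum_\alpha\rho^{|\alpha|}\|f_\alpha\|_s .$$

For vector valued functions we take the maximum over the components. These norms dominate the supremum on the corresponding complex domain. Up to a constant, they are dominated by the supremum on any domain with larger $\rho$ and $s$.

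For $f\in\mathcal A_{\rho,s}$ and $v\in\mathcal A_s^n$, write $f(v)$ for the function $x\mapsto f(v(x),x)$. This is linear in $f$. On $\|v\|_s\le\rho/2$ it is smooth in $v$, and each derivative is bounded by a constant times $\|f\|_{\rho,s}$. If $\|v\|_s,\|v'\|_s\le b\le\rho/2$, estimating term by term gives

$$\|f(v)-f(v')\|_s\le \|f\|_{\rho,s}\|v-v'\|_s\times\begin{cases}\rho^{-1}&\text{in general},\\ 2b\rho^{-2}&\text{if }f=O(|p|^2).\end{cases}\tag{2.1}$$

We take the limit Hamiltonian in Kolmogorov normal form:

$$H(p,q,t)=\lambda\cdot p+R(p,q,\theta t)+g(p,q,\theta t,t),\qquad R\in\mathcal A_{\rho,\sigma},\quad R=O(|p|^2).\tag{2.2}$$

Here $t\mapsto g(t)\in\mathcal A_{\rho,\sigma}$ is continuous, and $\|g(t)\|$ is its norm in this space. Section 9 returns to (1.1).

**Definition 2.1.** The perturbation $g$ is *slowly varying* if $\|g(t)\|\to0$ and $g=\hat g+\check g$, where $\hat g$ is of class $C^r$ in $t$ and

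$$\|\partial_t^r\hat g(t)\|+\|\check g(t)\|=O(t^{-2-\eta})$$

for some integer $r\ge1$ and some $\eta\in(0,1]$. The derivative is taken at fixed $\varphi$.

Every $O(t^{-2-\eta})$ perturbation qualifies, including the exponentially decaying ones of [1]. So do $t^{-\alpha}\cos(t^b)f(p,x)$ and $(\log t)^{-\beta}\cos(t^b)f(p,x)$ for all $\alpha,\beta>0$ and $0\le b<1$.

**Definition 2.2.** A *cylinder* is a graph $p=\partial_qS(q,t)$, $t\ge T$, where $S\in C^1(\mathbb T^n\times[T,\infty))$ satisfies

$$\partial_tS+H(\partial_qS,q,t)=0,\qquad \lim_{t\to\infty}\max_q|\partial_qS(q,t)|=0.\tag{2.3}$$

A cylinder for a torus $p=p_0$ is defined by first translating $p_0$ to the origin.

Every invariant $C^1$ Lagrangian graph which tends to $p=0$ has this form. Indeed, its cohomology class is conserved and hence zero. Invariance then says that $\partial_tS+H(\partial_qS,q,t)$ depends only on $t$, and a function of $t$ can be absorbed into $S$.

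For $K\ge1$ put

$$\Psi(K)=\Psi_\lambda(K)=\min\Big\{\frac{|k\cdot\lambda+l\cdot\theta|}{|k|}:\ k\ne0,\ |k|+|l|\le K\Big\}.$$

This function is nonincreasing. Our arithmetic condition is

$$\Psi(K)>0\ \text{ for all }K,\qquad \lim_{K\to\infty}K^{-1}\log\Psi(K)=0.\tag{N}$$

It holds for all Diophantine and all Bruno vectors $\omega$. It implies $\Psi(A\log t)=t^{-o(1)}$ for each $A>0$.

**Definition 2.3.** Fix $\zeta\in(0,\frac12]$. For a Banach space $E$ and an integer $N\ge0$, the class $\mathcal S^N(E)$ consists of the smooth $E$-valued functions, defined for large $t$, such that

$$\|\partial_t^if(t)\|=O(t^{-(N+i)\zeta+\epsilon})\qquad\text{for all }i\ge0,\ \epsilon>0 .$$

The Leibniz and chain rules give the following properties.

- Differentiation maps $\mathcal S^N$ to $\mathcal S^{N+1}$, and $\mathcal S^N\cdot\mathcal S^{N'}\subset\mathcal S^{N+N'}$.
- Composition with a smooth map which is bounded, together with each of its derivatives, preserves $\mathcal S^0$.
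- If $U\in\mathcal S^0$ is operator valued and $\|U(t)\|\le\frac12$, then $(I+U)^{-1}\in\mathcal S^0$.

**Lemma 2.1.** *Let $g$ be slowly varying and put $\zeta=\eta/(2r)$. Then $g=g_1+g_2$, where $g_1\in\mathcal S^0(\mathcal A_{\rho,\sigma})$ and $\|g_2(t)\|=O(t^{-2-\eta/2})$.*

The proof is in Appendix A.

## 3 Statement of the Theorems

**Theorem 3.1.** *Assume (N) and let $A>2/\sigma$. There is $c>0$, depending only on $n,m,\omega,\rho,\sigma,A$ and $\|R\|_{\rho,\sigma}$, with the following property. If $g$ is slowly varying and*

$$\|g(t)\|\le c\,\Psi(A\log t)\quad\text{for all large }t,\tag{3.1}$$

*then (2.2) has a cylinder $p=\partial_qS(q,t)$. Any two cylinders agree wherever both are defined.*

*Moreover, there are $\sigma',\gamma>0$, a continuous function $\nu(t)$ and a periodic function $u(q,t)$ such that the canonical change of variables*

$$Q=q+u(q,t),\qquad p=\partial_qS+(I+\partial_qu)^{\mathsf T}P$$

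*brings $H$, for large $t$, to the form*

$$(\lambda+\nu(t))\cdot P+O(|P|^2).\tag{3.2}$$

*The functions $S$ and $u$ are $C^1$ in $t$ and analytic in $|\operatorname{Im}q|<\sigma'$. Uniformly on this strip,*

$$|\partial_qS|+|u|+|\nu|=O(\|g(t)\|+t^{-\gamma}).\tag{3.3}$$

The motion on the cylinder is $Q(t)=Q(T)+\int_T^t(\lambda+\nu)$. The drift $\nu$ need not be integrable, as the example $g=(\log t)^{-\beta}v\cdot p$ shows.

The converse is proved for the Hamiltonians

$$H=\tfrac12|p|^2+g,\qquad g=v(t)\cdot p+V(q,\theta t,t).\tag{3.4}$$

Their limit has, for each $\lambda$, the invariant torus $p=\lambda$ with frequency $\lambda$. A *rate* is a positive nonincreasing function tending to zero.

**Theorem 3.2.** *Fix $\theta\in\mathbb R^m$.*

*(a) Let $w$ be a rate and let $A>0$. For some $\sigma>0$ there is a slowly varying $g$ of the form (3.4), with $\|g(t)\|=O(w(t))$, which has no cylinder for any torus $p=\lambda$ such that*

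$$\Psi_\lambda(A\log t)+t^{-1/9}\le w(t)\quad\text{for arbitrarily large }t.\tag{3.5}$$

*(b) Suppose (N) fails for $\lambda$, and let $0<\alpha<2$. For some $\sigma>0$ there is a slowly varying $g$ of the form (3.4), with $\|g(t)\|=O(t^{-\alpha})$, which has no cylinder for the torus $p=\lambda$.*

Call a rate $w$ *sufficient for $\omega$* if (2.2) has a cylinder for all $\rho,\sigma,R$ and all slowly varying $g$ with $\|g(t)\|=O(w(t))$.

**Corollary 3.1.** *Under (N), a rate $w$ is sufficient if and only if $w(t)=o(\Psi(A\log t))$ for every $A>0$. In particular, every power $t^{-\alpha}$, $\alpha>0$, is sufficient. If (N) fails, no power with $\alpha<2$ is sufficient.*

*Proof.* Theorem 3.1 gives sufficiency. If the condition on $w$ fails, there are $A$ and $M$ with $\Psi(A\log t)\le Mw(t)$ for arbitrarily large $t$. By (N), the rate $2Mw$ then satisfies (3.5), so Theorem 3.2(a) applies. The last assertion is Theorem 3.2(b). ∎

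**Corollary 3.2.**

*(a) If $|j\cdot\omega|\ge\Gamma|j|^{-\tau}$ for some $\Gamma>0$ and all $j\neq0$, then every rate $o((\log t)^{-\tau-1})$ is sufficient.*

*(b) For every $\theta$ and almost every $\lambda$, the rate $(\log t)^{-\beta}$ is sufficient for all $\beta>d$.*

*(c) Suppose $m=0$ and $n\ge2$, or $m=1$ and $\theta\ne0$. Given a bounded set $\Omega\subset\mathbb R^n$, there is one slowly varying $g=O((\log t)^{-d})$ for which (3.4) has no cylinder for any torus $p=\lambda\in\Omega$.*

*Proof.* (a) Here $\Psi(K)\ge\Gamma K^{-\tau-1}$.

(b) Let $k\ne0$. Within a fixed ball, the set of $\lambda$ with $|j\cdot\omega|<|k||j|^{-d-\epsilon}$ has measure $O(|j|^{-d-\epsilon})$. By the Borel–Cantelli lemma, almost every $\lambda$ satisfies $\Psi(K)\ge c_{\lambda,\epsilon}K^{-d-\epsilon}$ for each $\epsilon>0$.

(c) If $\omega$ is resonant, then $\Psi(K)=0$ for large $K$. Otherwise, Dirichlet's theorem gives infinitely many $j$ with $|j\cdot\omega|\le C|j|^{1-d}$. The large ones satisfy $|j|\le C|k|$, because for $m=1$ we have $|l\theta|\le|k\cdot\lambda|+|j\cdot\omega|$. Hence $\Psi(K)\le C'K^{-d}$ for arbitrarily large $K$, with $C'$ uniform on $\Omega$. Apply Theorem 3.2(a) with $A=1$ and $w=2C'(\log t)^{-d}$. ∎

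## 4 P.D.E. on a Torus with a Time Dependent Cutoff

Sections 4 to 7 prove Theorem 3.1. Fix $A_0\in(2/\sigma,A)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,A_0]$ and equal to $0$ on $[A,\infty)$. Define

$$M_tf=\sum_{k\ne0}\chi\Big(\frac{|j|}{\log t}\Big)\frac{f_j}{i\,j\cdot\omega}\,e^{ij\cdot x},\qquad D_t=\partial_qM_t .$$

By (N), the constant $B_\delta=\sup_{K\ge1}e^{-\delta K}/\Psi(K)$ is finite for every $\delta>0$.

**Lemma 4.1.** *Let $0<\delta<s$.*

*(a) Both $\|M_tf\|_s$ and $\|D_tf\|_s$ are at most*

$$\min\big\{\|f\|_s/\Psi(A\log t),\ B_\delta\|f\|_{s+\delta}\big\}.$$

*(b) As operator valued functions on $\mathcal A_s$, both $M_t$ and $D_t$ belong to $\mathcal S^0$.*

*(c) We have $\langle M_tf\rangle=0$ and*

$$\omega\cdot\partial_xM_tf=f-\langle f\rangle-E_tf,\qquad \|E_tf\|_\delta\le t^{-A_0(s-\delta)}\|f\|_s .$$

*Proof.* The multipliers of $M_t$ and $D_t$ are bounded by $|k|/|j\cdot\omega|\le1/\Psi(|j|)$, and they vanish for $|j|\ge A\log t$. This gives (a).

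The $i$th time derivative of $\chi(|j|/\log t)$ is $O(t^{-i})$, uniformly in $j$. Together with $1/\Psi(A\log t)=t^{o(1)}$, this gives (b).

The multiplier of $E_t$ is $1-\chi$ on the harmonics with $k\neq0$, and it vanishes for $|j|\le A_0\log t$. This gives (c). ∎

## 5 Iterative Lemma

**Lemma 5.1.** *Let $0<\delta<s$, and let $R\in\mathcal A_{\rho,s+\delta}$ be $O(|p|^2)$. There are $c_0,C_0>0$, depending only on $B_\delta$, $\rho$ and $\|R\|$, with the following property.*

*Let $f\in\mathcal S^0(\mathcal A_{\rho,s+\delta})$ tend to zero and satisfy $\|f(t)\|\le c_0\Psi(A\log t)$ for large $t$. Put*

$$F_t=R+f(t),\qquad \varepsilon(t)=\|f(t)\|+t^{-\zeta/2}.$$

*Then there is $S\in\mathcal S^0(\mathcal A_s)$, with $\partial_qS\in\mathcal S^0(\mathcal A_s^n)$, such that for large $t$*

$$\|S\|_s,\ \|\partial_qS\|_s\le C_0\varepsilon(t),$$

$$\partial_tS+\omega\cdot\partial_xS+F_t(\partial_qS)=\langle F_t(\partial_qS)\rangle+z,\qquad \|z\|_\delta=O(t^{-A_0(s-\delta)}).\tag{5.1}$$

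*Proof.* Put $C_0=3(B_\delta+1)$, and choose $c_0$ so that

$$2c_0\big(\rho^{-1}+2C_0\rho^{-2}\|R\|\big)\le\tfrac12 .$$

For large $t$ we have $\varepsilon(t)\le2c_0\Psi(A\log t)$ and $C_0\varepsilon(t)\le\rho/2$. By (2.1), on the ball $\mathcal B_t=\{\|v\|_s\le C_0\varepsilon(t)\}$,

$$\operatorname{Lip}F_t\le\tfrac12\Psi(A\log t).\tag{5.2}$$

Starting from $S_{-1}=0$, we construct $S_N,v_N\in\mathcal S^0$ such that

$$S_N=-M_t\big[F_t(v_N)+\partial_tS_{N-1}\big],\qquad v_N=\partial_qS_N\in\mathcal B_t.\tag{5.3}$$

Only finitely many steps are used, so the initial time may be increased at each of them.

**Existence of $S_N$.** We need a fixed point of

$$\Phi(v,t)=-D_t\big[F_t(v)+\partial_tS_{N-1}\big].$$

By (5.2) and the first bound in Lemma 4.1(a), $\Phi(\cdot,t)$ has Lipschitz constant at most $\frac12$ on $\mathcal B_t$.

The function $D_t\partial_tS_{N-1}$ belongs to $\mathcal S^1$, so its norm is eventually below $t^{-\zeta/2}$. Also $\|F_t(0)\|_{s+\delta}\le\|f(t)\|$. The second bound in Lemma 4.1(a) therefore gives

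$$\|\Phi(0,t)\|_s\le B_\delta\|f(t)\|+t^{-\zeta/2}\le\tfrac13C_0\varepsilon(t).$$

Hence $\Phi(\cdot,t)$ has a unique fixed point $v_N(t)$ in $\mathcal B_t$, and its norm is at most $\frac23C_0\varepsilon(t)$. Define $S_N$ by (5.3). The same bounds, applied to $M_t$, give $\|S_N\|_s\le C_0\varepsilon(t)$.

**Time derivatives.** The fixed point is interior, so it is smooth in $t$ by the implicit function theorem. By Lemma 4.1(b),

$$\partial_t^a\partial_v^b\Phi=O(t^{-a\zeta+\epsilon})\qquad\text{uniformly on }\|v\|_s\le\rho/2 .$$

Differentiating $v_N=\Phi(v_N,t)$ exactly $i$ times expresses $(I-\partial_v\Phi)\,\partial_t^iv_N$ as a finite sum of terms

$$\partial_t^a\partial_v^b\Phi\,[\partial_t^{i_1}v_N,\dots,\partial_t^{i_b}v_N],\qquad a+i_1+\dots+i_b=i,\quad 1\le i_1,\dots,i_b<i .$$

Since $\|(I-\partial_v\Phi)^{-1}\|\le2$, induction on $i$ gives $v_N\in\mathcal S^0$. Then $S_N\in\mathcal S^0$ by (5.3).

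**Gain at each step.** We claim that $\Delta_N=S_N-S_{N-1}$ belongs to $\mathcal S^N$. This holds for $N=0$. For $N\ge1$ write

$$F_t(v_N)-F_t(v_{N-1})=J\,(v_N-v_{N-1}),\qquad J=\int_0^1dF_t\big(v_{N-1}+y(v_N-v_{N-1})\big)\,dy .$$

Here $J\in\mathcal S^0$, and $\|D_tJ\|\le\frac12$ by (5.2). Subtracting two consecutive equations (5.3) gives

$$v_N-v_{N-1}=-(I+D_tJ)^{-1}D_t\,\partial_t\Delta_{N-1},$$

$$\Delta_N=-M_t\big[J(v_N-v_{N-1})+\partial_t\Delta_{N-1}\big].$$

If $\Delta_{N-1}\in\mathcal S^{N-1}$, both right sides belong to $\mathcal S^N$. This proves the claim.

**The error.** By Lemma 4.1(c) and $\langle S_{N-1}\rangle=0$, the function $S=S_N$ satisfies the equation in (5.1) with

$$z=E_t\big[F_t(v_N)+\partial_tS_{N-1}\big]+\partial_t\Delta_N .$$

The bracket is bounded in $\mathcal A_s$, and $\partial_t\Delta_N\in\mathcal S^{N+1}$. It remains to choose $N$ with $(N+1)\zeta>A_0(s-\delta)$. ∎

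## 6 The Normal Form

Split $g=g_1+g_2$ as in Lemma 2.1. Then $\|g_1(t)\|\le\|g(t)\|+O(t^{-2})$. Since $A_0\sigma>2$, we can choose $\delta,\gamma>0$ with

$$2+3\gamma\le A_0(\sigma-3\delta),\qquad 3\gamma\le\eta/2,\qquad \gamma\le\zeta/2 .$$

We apply the iterative lemma twice.

**First step.** Take $f=g_1$ and $s=\sigma-\delta$. This is allowed by (3.1) if $c$ is small. We obtain $S^0$ and a function $e(\varphi,t)$ such that, in $\mathcal A_\delta$,

$$\partial_tS^0+\omega\cdot\partial_xS^0+(R+g_1)(\partial_qS^0)=e+O(t^{-2-3\gamma}).\tag{6.1}$$

**Second step.** Put $b=\partial_p(R+g_1)(\partial_qS^0)\in\mathcal S^0(\mathcal A_{\sigma-\delta}^n)$. Since $\partial_pR$ vanishes at $p=0$,

$$\|b\|_{\sigma-\delta}\le C(\|g(t)\|+t^{-\zeta/2})\le(Cc+o(1))\,\Psi(A\log t).$$

For large $t$, the constant $C$ depends only on the data listed in Theorem 3.1.

Decrease $c$ if necessary. For each component $b_i$, apply Lemma 5.1 with $R=0$, $\rho=1$, $s=\sigma-2\delta$ and $f=b_i+b\cdot p$. The resulting functions form a vector $u^0$ such that, in $\mathcal A_\delta^n$,

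$$\partial_tu^0+\omega\cdot\partial_xu^0+(I+\partial_qu^0)b=\nu+O(t^{-2-3\gamma}),\qquad \nu=\langle(I+\partial_qu^0)b\rangle .\tag{6.2}$$

The functions $\partial_qS^0$, $u^0$, $\partial_qu^0$ and $\nu$ are all $O(\|g(t)\|+t^{-\gamma})$.

**The transformed Hamiltonian.** Set $\varphi=\theta t$, so that $e$ and $\nu$ become functions of $t$ alone. The generating function $S^0+P\cdot(q+u^0)$ defines

$$Q=q+u^0,\qquad p=\partial_qS^0+(I+\partial_qu^0)^{\mathsf T}P.\tag{6.3}$$

For large $t$, this is an analytic canonical transformation on a fixed complex domain $|P|<\rho_1$, $|\operatorname{Im}Q|<\sigma_1$. The new Hamiltonian is

$$H(p,q,t)+(\partial_t+\theta\cdot\partial_\varphi)(S^0+P\cdot u^0).$$

Its Taylor expansion in $P$ has the following terms.

- The constant term is the left side of (6.1) plus $g_2(\partial_qS^0)$.
- The linear coefficient is $\lambda$, plus the left side of (6.2), plus $(I+\partial_qu^0)\,\partial_pg_2(\partial_qS^0)$.
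- The remainder is $O(|P|^2)$, uniformly in $t$.

After discarding $e(t)$, the Hamiltonian is therefore

$$(\lambda+\nu(t))\cdot P+h,\qquad h=h_0(Q,t)+h_1(Q,t)\cdot P+O(|P|^2),\qquad h_0,h_1=O(t^{-2-3\gamma}).\tag{6.4}$$

These bounds are uniform on the complex domain.

## 7 Conclusion of the Proof

The Hamiltonian (6.4) is, up to a time dependent rotation, of the type treated in [4]. We include a direct argument.

**Solutions from infinity.** Put $\Lambda(t)=\int_T^t(\lambda+\nu)$. We look for solutions $P(\xi,t)$ and $Q=\xi+\Lambda(t)+Y(\xi,t)$ given by

$$P(\xi,t)=\int_t^\infty\partial_Qh\,dt',\qquad Y(\xi,t)=-\int_t^\infty\partial_Ph\,dt',\tag{7.1}$$

where the integrands are evaluated along the solution. We use continuous functions which are real analytic and periodic in $\xi$ on $|\operatorname{Im}\xi|<\sigma_1/4$, with norm

$$\sup_{\xi,\ t\ge T}\max\{t^{1+2\gamma}|P|,\ t^{\gamma}|Y|\}.$$

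On the unit ball, (6.4) and Cauchy's inequalities give, for large $T$,

$$|\partial_Qh|+|\partial_Q^2h|\le Ct^{-2-3\gamma},\qquad |\partial_Ph|+|\partial_P\partial_Qh|\le Ct^{-1-2\gamma},\qquad|\partial_P^2h|\le C .$$

Thus the right side of (7.1) has norm $O(T^{-\gamma})$. For two elements of the ball at distance $\Delta$, the integrands differ by at most $C\Delta t^{-2-4\gamma}$ and $C\Delta t^{-1-2\gamma}$ respectively. The Lipschitz constant is therefore also $O(T^{-\gamma})$. For large $T$, (7.1) has a solution in the unit ball.

**The cylinder.** Pull back the form $P\cdot dQ$ by $\xi\mapsto(P,Q)(\xi,t)$. By Poincaré's integral invariant, its integral over any closed curve in $\mathbb T^n$ is independent of $t$. This integral tends to zero, since $P\to0$ and $\partial_\xi Q$ is bounded. The form is therefore exact, and so is $p\cdot dq=dS^0+P\cdot dQ$.

Put $\xi'=\xi+\Lambda(t)$. By (6.3), both $p$ and $q-\xi'$ are $O(\|g(t)\|+t^{-\gamma})$ on a fixed complex strip in $\xi'$. For large $t$ we can invert on a smaller strip, obtaining $\xi'=q+u(q,t)$.

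The solutions thus fill an invariant exact graph $p=\partial_qS(q,t)$, and (3.3) holds. After adding a function of $t$ to $S$, we have (2.3).

Now use the generating function $S+P\cdot(q+u)$. The constant term of the new Hamiltonian vanishes by (2.3). Its linear coefficient is

$$\partial_tu+(I+\partial_qu)\,\partial_pH(\partial_qS,q,t).$$

This is the derivative of $\xi'$ along the solutions, which equals $\lambda+\nu(t)$. Hence (3.2) holds.

**Uniqueness.** If $S$ and $S'$ both satisfy (2.3), their difference $Z$ solves

$$\partial_tZ+B\cdot\partial_qZ=0,\qquad B=\int_0^1\partial_pH(\partial_qS'+y\,\partial_qZ,q,t)\,dy .$$

The field $B$ is continuous. By Peano's theorem, every point $(q,t)$ starts a solution of $\dot q=B$ on $[t,\infty)$, and $Z$ is constant along it. So the oscillation of $Z(\cdot,t)$ is nondecreasing in $t$. It also tends to zero, and hence $\partial_qZ=0$. This proves Theorem 3.1. ∎

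## 8 Perturbations Which Destroy the Cylinders

**Lemma 8.1.** *There is a constant $C_n$ with the following property. Let $k\in\mathbb Z^n\setminus\{0\}$ have Euclidean length $\ell$. Let $a(t)\ge0$ be continuous, equal to $0$ on $[0,L]$ and equal to a constant $\bar a$ on $[2L,3L]$. Suppose that*

$$e\in\mathbb R^n,\qquad |e|\le1/L,\qquad L\sqrt{\bar a}\ge C_n\ell .$$

*Then the equation*

$$\partial_tS+e\cdot\partial_QS+\tfrac12|\partial_QS|^2=W,\qquad W=a(t)(1-\cos k\cdot Q),\tag{8.1}$$

*has no $C^1$ solution on $\mathbb T^n\times[0,3L]$.*

*Proof.* Put

$$C'=\tfrac12(\pi\sqrt n+1)^2+2,\qquad C_n=\max\{25,2C'\},\qquad \varepsilon=C'/L,\qquad h=\frac1{\ell\sqrt{\bar a}} .$$

The hypotheses give

$$25h\le L,\qquad h|e|\le\frac1{25\ell},\qquad \varepsilon\le\tfrac12h\bar a .$$

Suppose $S$ is a solution, normalized by $\min S(\cdot,0)=0$. Along any piecewise $C^1$ curve,

$$\frac{d}{dt}S(Q(t),t)\le\tfrac12|\dot Q-e|^2+W.\tag{8.2}$$

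Equality holds along the *characteristics*, that is, the solutions of $\dot Q=e+\partial_QS$. By Peano's theorem, a characteristic defined on $[0,3L]$ passes through every point. Following it backward shows that $S\ge0$.

**Upper bound.** Let $t\in[2L+h,3L]$ and $Q\in\mathbb T^n$. Let $Q_0$ be a nearest point to $Q$ with $k\cdot Q_0\in2\pi\mathbb Z$, and let $s$ be its distance from $Q$. Then $\ell s\le\pi$, and

$$W(Q,t)=\bar a(1-\cos\ell s)\ge\frac{2s^2}{\pi^2h^2}.$$

Apply (8.2) to a curve made of three pieces.

1. During $[0,L]$, move uniformly from a minimum point of $S(\cdot,0)$ to $Q_0$. This contributes at most $(\pi\sqrt n+1)^2/(2L)$.
2. Rest at $Q_0$, where $W=0$, until time $t-h$. This contributes at most $1/L$.
3. Move uniformly to $Q$. This contributes at most $s^2/h+h|e|^2+hW(Q,t)$.

Since $h|e|^2\le1/L$ and $\pi^2/2+1<6$, we obtain

$$S(Q,t)\le\varepsilon+6hW(Q,t).\tag{8.3}$$

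**Lower bound.** Take a characteristic with $k\cdot Q(t_1)=\pi$ at $t_1=2L+h$. On $[2L,t_1]$ there are two cases.

- If $\cos k\cdot Q\le0$ throughout, then $\int W\ge h\bar a$.
- Otherwise the curve travels at least $\pi/(2\ell)$, so $\int|\dot Q-e|\ge\sqrt2/\ell$. By the Cauchy–Schwarz inequality, $\frac12\int|\dot Q-e|^2\ge1/(\ell^2h)=h\bar a$.

In both cases, the function $y(t)=S(Q(t),t)-\varepsilon$ satisfies $y(t_1)\ge h\bar a/2$.

For $t\ge t_1$, (8.3) gives $\dot y\ge W\ge y/(6h)$. Hence

$$y(t_1+24h)\ge\tfrac12\exp(4)\,h\bar a>12h\bar a .$$

But (8.3) also gives $y\le12h\bar a$, a contradiction. ∎

**Blocks.** Let $j=(k,l)$ with $k\ne0$, let $\bar v\in\mathbb R^n$, and let $\bar a,L>0$. A *block* is the perturbation

$$g=v(t)\cdot p-a(t)(1-\cos j\cdot x)$$

on a time interval divided into five parts of length $L$, with the following profiles.

- $v$ rises from $0$ to $\bar v$ in the first part, stays constant for three parts, and returns to $0$ in the fifth.
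- $a$ vanishes in the first two parts, rises to $\bar a$ in the third, stays constant in the fourth, and returns to $0$ in the fifth.

The transitions are rescalings of a fixed smooth monotone function which is flat at both ends. If $|j|\le K$, then

$$\|\partial_t^ig\|\le C_iL^{-i}\big(|\bar v|+\bar ae^{\sigma K}\big),\qquad i\ge0.\tag{8.4}$$

Let $\lambda_*$ be the orthogonal projection of $\lambda$ onto the hyperplane $\{y:k\cdot y+l\cdot\theta=0\}$. Suppose that

$$|\lambda+\bar v-\lambda_*|\le1/L,\qquad L\sqrt{\bar a}\ge C_nK.\tag{8.5}$$

Then no cylinder $p=\lambda+\partial_qS$ of (3.4) is defined throughout the block. To see this, put $Q=q-\lambda_*t$, so that $j\cdot(q,\theta t)=k\cdot Q$. On the three middle parts, after adding a function of $t$ to $S$, equation (2.3) becomes (8.1) with $e=\lambda+\bar v-\lambda_*$. This contradicts Lemma 8.1.

**Proof of Theorem 3.2(a).** Put $\sigma=1/(8A)$. For each large power $T$ of $2$ such that $w(T)\ge T^{-1/8}$, set

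$$K=A\log2T,\qquad L=T^{1/4},\qquad \bar a=T^{-1/4}.$$

Take one block for every pair $(j,\bar v)$ such that

$$k\ne0,\qquad|j|\le K,\qquad \bar v\in\frac{k}{\ell L}\,\mathbb Z,\qquad|\bar v|\le\sqrt n\,w(T).$$

The total length of these blocks is $O(K^dL^2)=o(T)$, so they fit disjointly into $[T/2,T]$. Let $g=0$ outside all the blocks.

Since $\bar ae^{\sigma K}\le2T^{-1/8}\le2w(T)$, estimate (8.4) gives

$$\|g(t)\|=O(w(t)),\qquad \|\partial_t^9g(t)\|=O(t^{-9/4}).$$

Thus $g$ is slowly varying. It does not depend on $\lambda$.

Now suppose the inequality in (3.5) holds at a large time $t\in[T,2T]$. Then $w(T)\ge(2T)^{-1/9}\ge T^{-1/8}$, so this $T$ was used in the construction. Also $\Psi_\lambda(K)\le w(T)$. Hence, for one of the vectors $j$,

$$|\lambda_*-\lambda|=|j\cdot\omega|/\ell\le\sqrt n\,w(T).$$

The vector $\lambda_*-\lambda$ is parallel to $k$, so one of the vectors $\bar v$ lies within $1/L$ of it. Finally, $L\sqrt{\bar a}=T^{1/8}\ge C_nK$. There are therefore arbitrarily late blocks satisfying (8.5), and no cylinder exists. ∎

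**Proof of Theorem 3.2(b).** Since (N) fails, there are $b>0$ and arbitrarily large $K$ with $\Psi(K)\le e^{-2bK}$. Choose a sequence of such $K$ for which the intervals $[T/2,T]$, with $T=e^{bK}$, are disjoint.

Fix $\alpha'\in(\alpha,2)$ and put $\sigma=b(\alpha'-\alpha)$. In each interval place one block, with $j$ attaining $\Psi(K)$ and

$$L=T/10,\qquad \bar a=T^{-\alpha'},\qquad\bar v=\lambda_*-\lambda=O(T^{-2}).$$

Then (8.5) holds for large $K$. By (8.4), $\|\partial_t^ig\|=O(t^{-\alpha-i})$ for all $i$, so $g$ is slowly varying. ∎

Slow variation cannot be dropped from Theorem 3.1. Apply part (b) with $m=1$ and $\theta=-\lambda_1$, and regard the result as a perturbation with $m=0$. For every $\lambda$ and every $\alpha<2$, this gives an $O(t^{-\alpha})$ perturbation with no cylinder.

## 9 Nearly Integrable Hamiltonians with a Time Independent or Quasiperiodic Limit

We return to (1.1). Assume that $H^0$ and $G$ are real analytic near $p=0$, and that $\det\partial_p^2H^0(0)\ne0$. Put $\lambda=\partial_pH^0(0)$, and assume $|j\cdot\omega|\ge\Gamma|j|^{-\tau}$ for all $j\ne0$.

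We use Kolmogorov's theorem in the following form (see [13], and [14, 15] for quasiperiodic time dependence). For $|\kappa|\le\kappa_0$ there is a canonical transformation $\Phi_\kappa(\cdot,\theta t)$ which brings $H^0+\kappa G$ to the form $\lambda\cdot p+O(|p|^2)$, up to a function of time. It is analytic in $(p,q,\varphi)$ on a fixed complex domain, depends continuously on $\kappa$, and is the identity at $\kappa=0$.

**Theorem 9.1.** *Let $g$ be defined for $t\ge0$ and slowly varying, with $\|g(t)\|=o((\log t)^{-\tau-1})$. For small $|\kappa|$ there is a canonical change of variables, defined for all $t\ge0$ and analytic for each $t$, which brings (1.1) to the form (3.2) with $\nu(t)\to0$. The cylinder $P=0$ is asymptotic to the KAM torus of $H^0+\kappa G$. As $\kappa\to0$, the change of variables tends to the identity uniformly in $t\ge0$.*

*Proof.* Composition with $\Phi_\kappa$ is a bounded linear map into an algebra with smaller $\rho$ and $\sigma$. It commutes with $\partial_t$ at fixed $\varphi$. The transformed Hamiltonian therefore has the form (2.2) and satisfies the hypotheses of Theorem 3.1, uniformly in $\kappa$.

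Carry out Sections 4 to 7 in the spaces of continuous functions of $\kappa\in[-\kappa_0,\kappa_0]$, with the supremum norm. Then $T$ and the constants in (3.3) are independent of $\kappa$. The fixed points depend continuously on $\kappa$ and vanish at $\kappa=0$.

Continue the solutions of Section 7 backward to $t=0$, and put $\nu(t)=\nu(T)$ on $[0,T]$. As $\kappa\to0$, these solutions tend to $(0,\xi+\lambda(t-T))$, uniformly on bounded time intervals and on a fixed complex strip in $\xi$. For small $\kappa$, the construction of $S$ and $u$ therefore works on $[0,T]$ as well. Convergence on bounded intervals, together with the uniform estimate (3.3), gives uniform convergence on $[0,\infty)$. ∎

For planar flows, where $n=1$, the results read as follows.

- If the limit is steady, then $\Psi\equiv|\lambda|$. Every regular closed streamline is the limit of a barrier, under any slowly varying analytic transient. No decay rate is needed.
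- If the limit is time periodic, the critical rate is $(\log t)^{-2}$, by Corollary 3.2.

## 10 Conclusions

For slowly varying perturbations, the exponential decay of [1–3] and the power decay of [4, 5] can be replaced by logarithmic decay. Small divisors play no role for rates faster than $t^{-2}$. For slower rates they decide the outcome, through the condition $w(t)=o(\Psi(A\log t))$. Neither slow variation nor condition (N) can be removed if rates $t^{-\alpha}$ with $\alpha<2$ are to be allowed.

The perturbations of Section 8 change their spatial profile with time. Appendix B shows that, for $m=0$, the critical exponent is the same for a fixed profile $(\log t)^{-\beta}f(p,q)$ when the limit has no twist. We have not proved the fixed profile statement for a limit with twist, and we have not treated finitely differentiable Hamiltonians.

## Appendix A. Smoothing in Time

**Proof of Lemma 2.1.** Choose $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$ and $\int y^i\psi(y)\,dy=0$ for $1\le i<r$. Define

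$$g_1(t)=\int\hat g(t+t^\zeta y)\,\psi(y)\,dy=\int\hat g(t')\,t^{-\zeta}\psi\big((t'-t)t^{-\zeta}\big)\,dt' .$$

Taylor's formula in the first integral gives

$$\|g_1(t)-\hat g(t)\|=O(t^{r\zeta-2-\eta})=O(t^{-2-\eta/2}).$$

So $g_2=g-g_1$ has the stated bound.

The kernel in the second integral is supported on an interval of length $t^\zeta$. Its $i$th derivative in $t$ is $O(t^{-\zeta-i\zeta})$. Since $\hat g$ is bounded for large $t$, we get $\|\partial_t^ig_1\|=O(t^{-i\zeta})$. ∎

## Appendix B. Two Explicit Examples

**Lemma B.1 (a fixed profile).** *Let $m=0$, $n\ge2$ and $0<\beta<n$, and let $\lambda$ be nonresonant. For some $v\in\{\pm1\}^n$, the Hamiltonian*

$$H=\lambda\cdot p+\mu(t)\Big(v\cdot p+\sum_{k}e^{-|k|}e^{ik\cdot q}\Big),\qquad\mu(t)=(\log t)^{-\beta},$$

*has no cylinder.*

*Proof.* By Dirichlet's theorem there is a sequence of vectors $k$ with

$$|k|\to\infty,\qquad k\cdot\lambda<0,\qquad |k|^{\beta-1}|k\cdot\lambda|\to0 .$$

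Along a subsequence, $k\cdot v=|k|$ for one fixed sign vector $v$. Define $t_k$ by $\mu(t_k)=|k\cdot\lambda|/|k|$. Then $|k|=o(\log t_k)$.

Suppose $S$ satisfies (2.3). Its Fourier coefficients obey $|k||S_k(t)|\le C$ and

$$\dot S_k=-i|k|\big(\mu(t)-\mu(t_k)\big)S_k-\mu(t)e^{-|k|}.$$

On $[t_k,t_k+t_k^{1/3}]$, the first term on the right is $O(t_k^{-2/3})$. So $S_k$ changes on this interval by at least

$$t_k^{1/3}\mu(2t_k)e^{-|k|}-o(1).$$

This tends to infinity, contradicting the bound on $S_k$. ∎

**Lemma B.2 (the whole time axis).** *Let $H=\frac12p^2+\kappa e^{-t^2}\cos q$ and $\lambda\in\mathbb R$. There is no sequence of nonzero $\kappa\to0$ with invariant graphs $p=v_\kappa(q,t)$, $t\in\mathbb R$, such that $v_\kappa(\cdot,0)\to\lambda$ uniformly.*

*Proof.* Every orbit has limits $p(\pm\infty)$. Two distinct orbits on a graph never have the same angle at the same time, so their lifted angles stay a bounded distance apart. Hence $p(+\infty)-p(-\infty)$ is the same for all orbits on the graph.

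On the other hand, dominated convergence gives, as $\kappa\to0$,

$$\frac{p(+\infty)-p(-\infty)}{\kappa}=\int e^{-t^2}\sin q(t)\,dt\ \longrightarrow\ \sqrt\pi\,e^{-\lambda^2/4}\sin q(0).$$

This limit depends on $q(0)$, a contradiction. ∎
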